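# Dislocations create spectrum without periodicity or a bulk gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two bounded potentials meet along a hyperplane, and one is translated by $t$ in the normal direction. On a two-dimensional tube, Hempel, Kohlmann, Stautz and Voigt proved that an energy in a common spectral gap enters the spectrum for arbitrarily large $t$, provided the moving medium has essential spectrum below it. We remove the gap hypothesis, which proves a conjecture of theirs, and give a sharp lower bound for the number of crossings. We then treat $\mathbb R^d$ with no periodicity or ergodicity in any direction, and bound the surface density of states from below. A counterexample shows that in the plane their spectral hypothesis is insufficient, and that our growth condition on the density of states cannot be weakened to positivity.

## 1. Introduction

Let $X=\mathbb R\times Y$, where $Y=\mathbb R^m\times(\mathbb R/\mathbb Z)^k$ and $m,k\ge0$. Put $d=1+m+k$. For real $V^{(1)},V^{(2)}\in L^\infty(X)$ set $H^{(i)}=-\Delta+V^{(i)}$ and

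$$
H_t=-\Delta+V_t,\qquad V_t(x,y)=\begin{cases}V^{(1)}(x,y),&x\ge0,\\ V^{(2)}(x+t,y),&x<0.\end{cases}
$$

Let $H^{(2)}_+$ be the Dirichlet restriction of $H^{(2)}$ to $\{x>0\}$.

### Known results

For periodic potentials, eigenvalues flow through the gaps as $t$ varies. See Korotyaev [10], Drouot [1] and Gontier [3] on the line, Hempel–Kohlmann [6] on the strip and the plane, and Gontier [4,5] for channels and irrational cuts. Tight-binding versions are in [2].

For covariant families with an ergodic invariant measure and a Dirichlet wall, Kellendonk [9] proved that the boundary force in a bulk gap, averaged over the family, equals the integrated density of states.

For an individual potential with no structure, in dimension greater than one, the best result I know is that of Hempel, Kohlmann, Stautz and Voigt [7, Theorem 1.1]. On $X=\mathbb R\times\mathbb R/\mathbb Z$, suppose that

$$E\notin\sigma(H^{(1)})\cup\sigma(H^{(2)}),\tag{1.1}$$

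$$\inf\sigma_{\rm ess}(H^{(2)}_+)<E.\tag{1.2}$$

Then $E\in\sigma(H_{\tau_j})$ for a sequence $\tau_j\to\infty$.

They conjecture that the spectra in (1.1) can be replaced by essential spectra [7, §1, Remark (c)]. They also obtain a positive surface density of states in $\mathbb R^2$ for potentials periodic in $y$ [7, Theorem 4.4], and note that dropping this periodicity "appears to be much harder".

### New results

A *window* is a set $\Lambda=(a+(0,\ell)^m)\times(\mathbb R/\mathbb Z)^k$ with $a\in\mathbb Z^m$ and $\ell\in\mathbb N$. A *box* is a set $B=(s,s')\times\Lambda$. Put

$$|\Lambda|=\ell^m,\qquad|\partial\Lambda|=2m\ell^{m-1},\qquad|\partial B|=2|\Lambda|+(s'-s)|\partial\Lambda|.$$

If $m=0$, the only window is $Y$. Let $N(E,B)$ be the number of Dirichlet eigenvalues of $-\Delta+V^{(2)}$ on $B$ strictly below $E$.

Fix any sequence of windows $\Lambda_n$ with sides $\ell_n\to\infty$, placed anywhere. The number of states per unit area in a slab of the moving medium is

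$$\rho_E(s,s')=\limsup_{n\to\infty}\frac{N(E,(s,s')\times\Lambda_n)}{|\Lambda_n|}.$$

**Theorem 1.** *Let $V^{(1)},V^{(2)}$ be arbitrary bounded real potentials and let $E\in\mathbb R$.*

*(a) If $\rho_E(0,T)\to\infty$ as $T\to\infty$, then $E\in\sigma(H_{\tau_j})$ for a sequence $\tau_j\to\infty$.*

*(b) If (1.1) holds, there is $C$ such that every interval $[s,s']$ with $\rho_E(s,s')>C$ contains a $t$ with $E\in\sigma(H_t)$.*

Part (a) has no gap hypothesis. It also allows zero bulk density, that is, $\rho_E(0,T)=o(T)$.

For $m=0$, the min–max principle shows that $\rho_E(0,T)$ increases to the rank of $1_{(-\infty,E)}(H^{(2)}_+)$. This rank is infinite under (1.2). **So (1.1) can be deleted from the theorem of [7]**, which is more than was conjectured. On tubes we can also count the crossings.

**Theorem 2.** *Let $m=0$ and $E\in\mathbb R$. Either $E\in\sigma_{\rm ess}(H_t)$ for all $t\ge0$, or there is $C$ such that*

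$$\sum_{0\le t\le T}\dim\ker(H_t-E)\ \ge\ N(E,(0,T)\times Y)-C\qquad(T>0).$$

The coefficient $1$ of $N$ is optimal (§4).

Write $\operatorname{Tr}_A(\cdot)=\operatorname{Tr}(1_A\cdot1_A)$. The density of states at the interface, per unit area, is

$$\nu_t(I)=\limsup_{n\to\infty}|\Lambda_n|^{-1}\operatorname{Tr}_{(-2,2)\times\Lambda_n}1_I(H_t).$$

We use local traces because finite-volume eigenvalue counts, as in [7], also count states created by the artificial boundary.

Adding a constant, assume $0\le V^{(i)}\le M$. The bound $M$ can be enlarged at will.

**Theorem 3.** *There is $v=v(M)>0$ such that the following hold for every bounded interval $I=(\alpha,\beta)$ with $\beta\le M-1$.*

*(a) Let $0\le g\in C_c^\infty(I)$ with $\int g=1$. For every box $B=(s,s')\times\Lambda$,*

$$v\int_s^{s'}\operatorname{Tr}_{(-2,2)\times\Lambda}\,g(H_t)\,dt\ \ge\ N(\alpha,B)-C_g|\partial B|,$$

*where $C_g$ depends only on $g,M,d$.*

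*(b) Suppose $I$ has distance at least $\delta\in(0,1]$ from $\sigma(H^{(1)})\cup\sigma(H^{(2)})$. Then, with $C=C(\delta,M,d)$,*

$$\int_s^{s'}\nu_t(I)\,dt\ \ge\ \frac{|I|}{v}\big(\rho_\alpha(s,s')-C\big)\qquad(s<s').$$

Since $\nu_t(I)\le C(M,d)$ by Lemma 6 below, part (a) has two immediate consequences.

- If $\rho_\alpha(0,T)\to\infty$, then $\nu_t(I)>0$ for a set of $t\ge0$ of infinite measure.
- If $N(E,B_n)/|\partial B_n|\to\infty$ for boxes $B_n$ with $x$-ranges $(s_n,s_n')$, then for all large $n$ any given open interval above $E$ meets $\sigma(H_t)$ for some $t\in(s_n,s_n')$.

The next theorem shows that the divergence conditions cannot be weakened to positivity. It also shows that the literal analogue of [7, Theorem 1.1] in the plane is false.

**Theorem 4.** *There are bounded potentials on $\mathbb R^2$ and an energy $E$ such that a fixed neighbourhood of $E$ is free of spectrum of $H^{(1)}$, $H^{(2)}$ and every $H_t$, $t\in\mathbb R$. Nevertheless (1.2) holds, and for some $L>0$ and some window $\Lambda$,*

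$$N(E,(s,s+3L)\times\Lambda)\ge1,\qquad\rho_E(s,s+3L)>0\qquad\text{for all }s\ge0.$$

*In particular $N(E,B)/|\partial B|$ stays bounded away from zero for $B=(0,T)\times\Lambda$ as $T\to\infty$.*

Lemma 5 also shows that discrete eigenvalues are locally Lipschitz in $t$ for all bounded potentials. In [7, Theorem 1.2] this required $\partial_xV^{(2)}$ to be a measure.

**Method.** Truncation and Dirichlet bracketing follow [6,7], and the change of variables in Lemma 5 is from [7, §5]. Theorem 3 is a deterministic inequality in the spirit of Kellendonk's identity. The key step is to bound the speed of each eigenvalue by the mass of its eigenfunction near the interface. Spurious eigenvalues of the truncated problem then need not be removed, although there may be arbitrarily many of them.

## 2. Two lemmas

Let $q_t$ be the quadratic form of $H_t$ on $H^1(X)$, and put

$$b[u]=\int_{(-1,0)\times Y}\big(|u|^2+|\partial_xu|^2\big)\le q_t[u]+\|u\|^2 .$$

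Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $(-\infty,-1]$, $\eta=0$ on $[0,\infty)$ and $|\eta'|\le2$. For $0<h\le1/4$ let $\phi(x)=x+h\eta(x)$, and define

$$(U_hu)(x,y)=\phi'(x)^{1/2}u(\phi(x),y).$$

The operator $U_h$ is unitary and maps $H^1(X)$ onto itself.

**Lemma 5.** *There is $c_M$, depending only on $M$, such that*

$$\big|q_{t+h}[U_hu]-q_t[u]\big|\le c_Mh\,b[u].$$

*Proof.* It suffices to take $u\in C_c^\infty(X)$. We have $\|\nabla_yU_hu\|=\|\nabla_yu\|$ and

$$\|\partial_xU_hu\|^2=\int\Big|(\phi'\circ\phi^{-1})\,\partial_xu+\Big(\frac{\phi''}{2\phi'}\circ\phi^{-1}\Big)u\Big|^2 .$$

The functions $\phi'-1$ and $\phi''$ are $O(h)$ and supported in $[-1,0]$, and $\phi([-1,0])\subset[-1,0]$. So the kinetic energies differ by at most $Ch\,b[u]$.

Fix $y$ and put $w(x)=|u(x,y)|^2$. On this line the potential energies differ by

$$\int_{-h}^0V^{(2)}(x+t+h,y)\,\phi'(x)w(\phi(x))\,dx+\int_{-1}^{-h}V^{(2)}(x+t+h,y)\big[\phi'(x)w(\phi(x))-w(x+h)\big]dx .$$

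The first integral is at most $Mh\sup_{[-1,0]}w\le Mh\int_{-1}^0(w+|w'|)$.

Since $x\le\phi(x)\le x+h$, the bracket has modulus at most $2h\,w(\phi(x))+\int_x^{x+h}|w'|$. Since $\phi'\ge1/2$, the second integral therefore has modulus at most $Mh\int_{-1}^0(4w+|w'|)$. Now use $|w'|\le|u|^2+|\partial_xu|^2$ and integrate in $y$. ∎

For $c_Mh\le1/2$, operator monotonicity of the inverse gives

$$\|U_h^*(H_{t+h}+1)^{-1}U_h-(H_t+1)^{-1}\|\le2c_Mh.\tag{2.1}$$

Hence the set $\{(t,\lambda):\lambda\in\sigma(H_t)\}$ is closed, and the ordered eigenvalues in any isolated finite cluster are locally Lipschitz in $t$.

A *cell* is a closed unit lattice cube in $\mathbb R^{1+m}$ times $(\mathbb R/\mathbb Z)^k$. In the next lemma, $K$ and $K'$ are Dirichlet Schrödinger operators on open subsets of $X$, with bounded nonnegative potentials. Functions of these operators are extended by zero.

**Lemma 6.** *Let $Q$ be a cell.*

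*(i) For real Borel $\varphi$, we have $|\operatorname{Tr}_Q\varphi(K)|\le C_d\sup_{\lambda\ge0}e^\lambda|\varphi(\lambda)|$.*

*(ii) Let $\varphi\in C^\infty([0,\infty))$ be real and vanish on $[M,\infty)$. If the open sets and potentials of $K$ and $K'$ agree on the open $r$-neighbourhood of $Q$, then for every $p>0$,*

$$|\operatorname{Tr}_Q\varphi(K)-\operatorname{Tr}_Q\varphi(K')|\le C(1+r)^{-p}.$$

*Here $C$ depends only on $d,M,p$ and bounds for finitely many derivatives of $\varphi$.*

Estimates of this kind are standard. We give a proof because the uniformity matters.

*Proof.* By the Feynman–Kac formula, the kernel of $e^{-\tau K}$ lies between $0$ and the free heat kernel $k_\tau$. So $\operatorname{Tr}_Qe^{-K}\le C_d$. This gives (i), and (ii) for $r\le1$.

Let $r>1$. By Feynman–Kac, the two heat kernels at $(z,z)$, $z\in Q$, differ by at most the mass of the Brownian loops that reach distance $r$ from $z$. By the strong Markov property, this mass is at most

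$$\sup\{k_{\tau'}(z',z):0<\tau'\le\tau,\ \operatorname{dist}(z,z')=r\}\le C_de^{-r^2/(8\tau)} .$$

Thus

$$|\operatorname{Tr}_Q(e^{-\tau K}-e^{-\tau K'})|\le C_de^{-r^2/(8\tau)}.\tag{2.2}$$

Write $\varphi(\lambda)=e^{-\lambda}G(e^{-\lambda})$ with $G\in C^\infty[0,1]$. Let $G_n$ be the degree $n$ partial sum of its expansion in the Chebyshev polynomials $T_j(2\xi-1)$. Then $\|G-G_n\|_\infty\le Cn^{-2p}$. The absolute values of the coefficients of $T_j(2\xi-1)$ sum to $T_j(3)\le6^j$, so those of $G_n$ sum to at most $C6^n$.

By (i) and (2.2), the difference in (ii) is at most

$$Cn^{-2p}+C6^ne^{-r^2/(8(n+1))}.$$

Take $n=\lfloor\sqrt r\rfloor$. ∎

In the setting of Theorem 3(b), apply (ii) to a smooth majorant of $1_I$ supported in the common gap. It shows that $\operatorname{Tr}_Q1_I(H_t)$ decays faster than any power of the distance from $Q$ to $\{x=0\}$, uniformly in $t$. So the states counted there are localized at the interface.

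## 3. Proofs of Theorems 1 and 3

Fix $s_0\le s<s'$, a window $\Lambda$, and $I,g$ as in Theorem 3(a). Put $f(\lambda)=\int_\lambda^\infty g$. This function is nonincreasing, equals $1$ on $(-\infty,\alpha]$ and vanishes on $[\beta,\infty)$.

Take $R\ge2\max(|s_0|,|s'|)+4$. Replace both $V^{(i)}$ by the constant $M$ outside $(-R,R)\times\Lambda$, and let $K_t$ be the dislocation family of the new pair. For $t\in[s,s']$, the potential $W_t$ of $K_t$ equals $V_t$ on

$$D_t=(-R-t,R)\times\Lambda$$

and equals $M$ elsewhere. Thus $\sigma_{\rm ess}(K_t)=[M,\infty)$, and $f(K_t)$ has finite rank. Put $\Phi(t)=\operatorname{Tr}f(K_t)$.

**Step 1: the growth of $\Phi$ is controlled at the interface.** We claim that, for some $v=v(M)$,

$$\Phi(s')-\Phi(s)\le v\int_s^{s'}\operatorname{Tr}_{(-2,2)\times Y}\,g(K_t)\,dt.\tag{3.1}$$

Lemma 5 applies to $K_t$. Hence its min–max values $\lambda_j(t)\le M$ are Lipschitz in $t$, uniformly in $j$. Locally in $t$, only finitely many of them lie below $\beta$, so $\Phi$ is locally Lipschitz. Lemma 5 and min–max also give

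$$\Phi(t+h)\le\operatorname{Tr}f(K_t-c_Mh\,b)$$

for small $h>0$.

The form sum $K_t-\kappa b$ is an analytic family of type (B) near $\kappa=0$. Its discrete eigenvalues have derivatives $-b[u_j]$ at $\kappa=0$, for a suitable orthonormal system of eigenfunctions $u_j$ of $K_t$ [8, Ch. VII, §4]. Therefore

$$\Phi'(t)\le c_M\sum_jg(\lambda_j(t))\,b[u_j]\quad\text{for a.e. }t.$$

Choose $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,0]$. Testing the eigenvalue equation with $\zeta(x)u_j$ gives

$$\int\zeta|\nabla u_j|^2=\int\big(\zeta(\lambda_j-W_t)+\tfrac12\zeta''\big)|u_j|^2 .$$

So $b[u_j]\le C(1+M)\int_{|x|<2}|u_j|^2$, and (3.1) follows.

**Step 2: removing the truncation.** For $t\in[s,s']$,

$$\operatorname{Tr}_{(-2,2)\times Y}\,g(K_t)\le\operatorname{Tr}_{(-2,2)\times\Lambda}\,g(H_t)+C_g\big(|\partial\Lambda|+|\Lambda|/R\big).\tag{3.2}$$

To see this, apply Lemma 6(ii) to each cell $Q\subset[-2,2]\times Y$. For cells over $\Lambda$, compare $K_t$ with $H_t$. For the other cells, compare it with $-\Delta+M$, and use $g(-\Delta+M)=0$.

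The error for each cell is at most $C_g(1+\operatorname{dist}(Q,\mathbb R\times\partial\Lambda))^{-d-1}$, plus $C_g/R$ if the cell lies over $\Lambda$. The first term is absent when $m=0$. Summing gives (3.2).

**Step 3: the states brought in by the slab.** Impose Dirichlet conditions on $K_{s'}$ at $x=0$ and $x=s_0-s'$. After a translation, the middle piece contains the box $(s_0,s')\times\Lambda$ with potential $V^{(2)}$. So it has at least $N(\alpha,(s_0,s')\times\Lambda)$ eigenvalues below $\alpha$.

The two outer pieces together are unitarily equivalent to $K^{\rm out}$, the Dirichlet restriction of $K_s$ to the complement of $[s_0-s,0]\times Y$. By min–max,

$$\Phi(s')-\Phi(s)\ge N(\alpha,(s_0,s')\times\Lambda)-\Xi,\qquad\Xi:=\operatorname{Tr}f(K_s)-\operatorname{Tr}f(K^{\rm out}).\tag{3.3}$$

For smooth real $\varphi$ vanishing on a neighbourhood of $[M,\infty)$, we claim

$$|\operatorname{Tr}\varphi(K_s)-\operatorname{Tr}\varphi(K^{\rm out})|\le C_\varphi(1+s-s_0)|\Lambda|,\tag{3.4}$$

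with a constant of the type in Lemma 6(ii), independent of $R$.

Let $d_1$ and $d_2$ be the distances from a cell to $[s_0-s,0]\times Y$ and to $\mathbb R\times\Lambda$. Comparing the two operators bounds the contribution of the cell by $C(1+d_1)^{-2d-2}$. Comparing each operator with the one having constant potential $M$ on the same open set bounds it by $C(1+d_2)^{-2d-2}$. The geometric mean of these bounds sums to (3.4).

**Proof of Theorem 3(a).** Combine (3.1)–(3.4) with $s_0=s$ and $\varphi=f$, and let $R\to\infty$. ∎

To reach a prescribed energy we must shrink $I$, and then $C_g$ blows up. The next proposition avoids this. It needs a gap only at the initial parameter.

**Proposition 7.** *Let $0<\delta\le1$. Suppose that $(\alpha-\delta,\beta+\delta)$ is disjoint from $\sigma(H_s)$, or that it is disjoint from $\sigma(H^{(1)})\cup\sigma(H^{(2)})$. Then, for $s_0\le s<s'$,*

$$\frac v{|I|}\int_s^{s'}\nu_t(I)\,dt\ \ge\ \rho_\alpha(s_0,s')-C(1+s-s_0),\qquad C=C(\delta,M,d).$$

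*Proof.* Fix a smooth nonincreasing $\vartheta$ with $\vartheta=1$ on $(-\infty,\frac14]$ and $\vartheta=0$ on $[\frac34,\infty)$. Put

$$f_-(\lambda)=\vartheta\Big(\frac{\lambda-\alpha+\delta}\delta\Big),\qquad f_+(\lambda)=\vartheta\Big(\frac{\lambda-\beta}\delta\Big),\qquad\psi=f_+-f_- .$$

Then $f_-\le f\le f_+$ and $\operatorname{supp}\psi\subset(\alpha-\delta,\beta+\delta)$. The derivatives of $f_\pm$ are bounded in terms of $\delta$ alone. We have

$$\Xi\le\operatorname{Tr}\psi(K_s)+\operatorname{Tr}f_-(K_s)-\operatorname{Tr}f_-(K^{\rm out}).$$

The set $\Gamma=\partial D_s\cup(\{0\}\times\Lambda)$ meets at most $C(|\Lambda|+R|\partial\Lambda|)$ cells. On each component of $X\setminus\Gamma$, the potential $W_s$ agrees with that of an operator $K'$ satisfying $\psi(K')=0$. Outside $D_s$, take $K'=-\Delta+M$. Inside $D_s$, take $H_s$ under the first hypothesis, and $H^{(1)}$ or a translate of $H^{(2)}$ under the second.

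Lemma 6 gives $\operatorname{Tr}_Q\psi(K_s)\le C(1+\operatorname{dist}(Q,\Gamma))^{-d-1}$. Summing, and using (3.4) for $f_-$, we obtain

$$\Xi\le C(1+s-s_0)|\Lambda|+CR|\partial\Lambda|,$$

where $C=C(\delta,M,d)$ does not depend on $g$.

Insert this into (3.1)–(3.3) with $\Lambda=\Lambda_n$, divide by $|\Lambda_n|$, and use $g\le\|g\|_\infty1_I$. The resulting integrands are uniformly bounded by Lemma 6(i). They are lower semicontinuous in $t$, hence measurable, because $H_t$ is strongly resolvent continuous.

Let $n\to\infty$ using the reverse Fatou lemma, and then let $R\to\infty$. This gives

$$v\|g\|_\infty\int_s^{s'}\nu_t(I)\,dt\ge\rho_\alpha(s_0,s')-C(1+s-s_0).$$

Finally let $\|g\|_\infty\downarrow1/|I|$. ∎

**Theorem 3(b)** is the case $s_0=s$.

**Proof of Theorem 1.** Take $M\ge E+2$.

(a) Suppose there is $s\ge0$ such that $E\notin\sigma(H_t)$ for all $t\ge s$. Put $\delta=\min\{1,\frac12\operatorname{dist}(E,\sigma(H_s))\}$, and let $T>s$. By (2.1) and compactness, there is $\varepsilon\in(0,\delta)$ such that $I=(E,E+\varepsilon)$ misses $\sigma(H_t)$ for all $t\in[s,T]$. Proposition 7 with $s_0=0$ gives

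$$\rho_E(0,T)\le C(\delta,M,d)(1+s).$$

The right side depends on neither $\varepsilon$ nor $T$. This contradicts the hypothesis.

(b) Put $\delta=\min\{1,\frac12\operatorname{dist}(E,\sigma(H^{(1)})\cup\sigma(H^{(2)}))\}$. If $E\notin\sigma(H_t)$ for all $t\in[s,s']$, the same argument with $s_0=s$ gives $\rho_E(s,s')\le C(\delta,M,d)$. ∎

### Examples and scope

**Potentials periodic in $y$.** Let $V^{(2)}$ on $\mathbb R^2$ have period $1$ in $y$, and suppose (1.2) holds on the quotient tube. Choose an integer $L\ge2$ such that (1.2) still holds for $E_0=E-\pi^2/L^2$. Lifting a function from the tube and multiplying by $1_{(0,L)}(y)\sin(\pi y/L)$ raises its Rayleigh quotient by exactly $\pi^2/L^2$. Hence

$$\rho_E(0,T)\ge L^{-1}N(E_0,(0,T)\times\mathbb R/\mathbb Z)\to\infty .$$

So our hypothesis covers the planar setting of [7].

**Homogeneous media.** Suppose that $N(E,B)\ge1$ for every box in $\{x>0\}$ with $s'-s=\ell=L$. By translating one test function, this holds for some $L$ whenever $E>\inf\sigma(H^{(2)})$ and $V^{(2)}$ is Bohr almost periodic. The same is true if every bounded piece of $V^{(2)}$ recurs relatively densely.

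Then $\rho_E(s,s+T)\ge\lfloor T/L\rfloor L^{-m}$ for $s\ge0$. Under (1.1), Theorem 1(b) shows that the $\tau_j$ can be chosen with bounded spacing. For $I\subset(E,M-1)$, Theorem 3(a) gives

$$\liminf_{T\to\infty}\frac1T\int_0^T\nu_t(I)\,dt\ge\frac{|I|}{vL^{m+1}}.$$

As $\nu_t(I)$ is bounded, $\nu_t(I)\ge c|I|$ on a set of $t$ of lower density at least $c|I|$, with $c=c(L,M,d)>0$.

**The upper limit in $\nu_t$ is needed.** Let $p\ge0$ be continuous and $\mathbb Z^2$-periodic, with $\bar I$ in a gap above the bottom of $\sigma(-\Delta+p)$. Take

$$V^{(1)}=p,\qquad V^{(2)}(x,y)=p(x+\theta(y),y),\qquad\theta(y)=\varepsilon\log\log(3+y^2).$$

The shear $x\mapsto x+\theta(y)$ turns the form of $H^{(2)}$ into that of $-\Delta+p$, up to a factor $1+O(\varepsilon)$. For small $\varepsilon$, the gap therefore persists and the medium is homogeneous at energy $\alpha$.

Given $t$, choose integers $n_j\to\infty$ with $t+\theta(n_j)\to0$ modulo $1$. Then $V_t-p\to0$ uniformly on $\{n_j/\log n_j\le|y|\le n_j\}$. The potential equal to $V_t$ on this set and to $p$ elsewhere has no spectrum near $\bar I$ for large $j$. Comparing with it by Lemma 6 gives

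$$\operatorname{Tr}_{(-2,2)\times(-n_j,n_j)}1_I(H_t)=O(n_j/\log n_j).$$

So for $\Lambda_n=(-n,n)$ the corresponding lower limit vanishes for every $t$.

## 4. Proof of Theorem 2

We count crossings by a Morse index. For a related Maslov index approach in periodic channels, see [4].

Let $m=0$ and $t\ge0$. Put $a_t=q_t-E\langle\cdot,\cdot\rangle$ and

$$\mathcal D_t=\{u\in H^1(X):u=0\text{ on }[-t-1,0]\times Y\}.$$

The Dirichlet operator with form $q_t|_{\mathcal D_t}$ is independent of $t$ up to unitary equivalence. It has the same essential spectrum as $H_t$, since singular Weyl sequences can be cut off outside any compact set. So $\sigma_{\rm ess}(H_t)$ is independent of $t$, as in [7, Proposition 2.3]. Assume that $E$ is not in this set.

Then $a_t|_{\mathcal D_t}$ has a finite-dimensional kernel. On the $L^2$-orthogonal complement $\mathcal D_t'$ of this kernel in $\mathcal D_t$, the form is represented by a boundedly invertible operator. Hence there is a topological direct sum

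$$H^1(X)=\mathcal D'_t\dotplus\mathcal Z_t,\qquad\mathcal Z_t=\{u:a_t[u,w]=0\text{ for all }w\in\mathcal D'_t\}.$$

**The embedding $\mathcal Z_t\to L^2$ is compact.** Let $u_n\rightharpoonup0$ in $\mathcal Z_t$. Choose a smooth real $\chi(x)$ that vanishes on $[-t-1,0]$ and equals $1$ outside a compact set. For $w\in\mathcal D_t$,

$$a_t[\chi u_n,w]=a_t[u_n,\chi w]+\langle u_n,\,2\chi'\partial_xw+\chi''w\rangle .$$

Both terms tend to zero uniformly for $\|w\|_{H^1}\le1$. In the first, only the component of $\chi w$ in the finite-dimensional kernel contributes. For the second, use Rellich's theorem.

Since $a_t|_{\mathcal D_t}$ is Fredholm and $\chi u_n\rightharpoonup0$, it follows that $\chi u_n\to0$. Also $(1-\chi)u_n\to0$ in $L^2$ by Rellich's theorem. This proves compactness.

Thus $a_t|_{\mathcal Z_t}$ is a compact perturbation of a coercive form. It is Fredholm and has a finite Morse index $n(t)$. By the direct sum decomposition, its kernel is $\ker(H_t-E)$.

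**The index changes only at crossings.** The unitary $U_h$ maps $\mathcal D_t$ onto $\mathcal D_{t+h}$ and intertwines the forms there. So it maps $\mathcal D'_t$ onto $\mathcal D'_{t+h}$.

For $t'$ near $t$, pull $a_{t'}$ back by $U_{t'-t}$ or $U_{t-t'}^{-1}$. By Lemma 5, the resulting forms converge to $a_t$ in norm on $H^1$ as $t'\to t$. The orthogonal complements of $\mathcal D'_t$ for these forms are graphs over $\mathcal Z_t$ of operators tending to zero. So $a_{t'}|_{\mathcal Z_{t'}}$ is equivalent to a norm-small perturbation of $a_t|_{\mathcal Z_t}$. It follows that

$$n(t)\le n(t')\le n(t)+\dim\ker(H_t-E)\qquad\text{for }t'\text{ near }t .$$

If the sum in Theorem 2 is infinite, there is nothing to prove. Otherwise $n$ is locally constant off finitely many points of $[0,T]$, and

$$n(T)-n(0)\le\sum_{0\le t\le T}\dim\ker(H_t-E).$$

Finally, $H_0^1((-T,0)\times Y)\subset\mathcal Z_T$, so $n(T)\ge N(E,(0,T)\times Y)$. The theorem follows with $C=n(0)$. ∎

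**Sharpness.** On $X=\mathbb R$, let $V^{(1)}$ be a constant $M>\max(E,\sup V^{(2)})$, and let $E\notin\sigma_{\rm ess}(H_0)$. Let $u\ne0$ be a real solution of $-u''+V^{(2)}u=Eu$ that is square integrable at $-\infty$, and put $w=u'/u$.

Then $E\in\sigma(H_t)$ exactly when $w(t)=-\sqrt{M-E}$. Near such a point, $w'=V^{(2)}-E-w^2<0$ almost everywhere. So there is at most one crossing between consecutive zeros of $u$. By Sturm's theorem, the number of crossings in $[0,T]$ is at most $N(E,(0,T))+O(1)$.

## 5. Proof of Theorem 4

The construction attaches a shallow diagonal channel to each well of the moving medium. This channel binds a state where it meets a fixed channel along the interface. As $t$ increases, the junction travels in from $y=+\infty$ and hands its state to the emerging well. No state has to cross the gap.

We use nonpositive potentials. The first two min–max values of an operator are denoted $\lambda_1,\lambda_2$, and $D(z,r)$ denotes a disc.

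**Step 1: the junction.** Let $G=-1_{\{0<x<1\}}$, and let $\mu<0$ be the ground state energy of $-\partial_x^2+G$ on the line, with ground state $\omega_0>0$. Put

$$\varepsilon=|\mu|/2,\qquad A=-\varepsilon1_{\{|x+y|<1\}},\qquad J=-\Delta+G+1_{\{x<0\}}A .$$

The two channels go to infinity in different directions. IMS localization with a conical partition of unity therefore gives $\inf\sigma_{\rm ess}(J)\ge\min(\mu,-\varepsilon)=\mu$.

Let $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. As $n\to\infty$, the form $J-\mu$ evaluated on $\omega_0(x)\chi(y/n)$ tends to $-2\varepsilon\int_{-\infty}^0\omega_0^2<0$. So $e_0:=\lambda_1(J)<\mu$ is an isolated eigenvalue. It is simple and has a normalized eigenfunction $\omega>0$.

**Step 2: a deep well that adds no second state.** By Harnack's inequality, $\sup\omega\le c_H\inf\omega$ on every unit disc, with one constant $c_H$. Let $c_Pr^2$ be the constant in the Poincaré inequality $\int|w|^2\le c_Pr^2\int|\nabla w|^2$ for mean-zero $w$ on a disc of radius $r$. Put

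$$\gamma=(2c_Pc_H^2)^{-1},\qquad P_z=-\gamma r^{-2}1_{D(z,r)} .$$

In two dimensions, $-\Delta-\gamma1_{D(0,1)}$ has a negative eigenvalue for every $\gamma>0$ [11]. By scaling, we can fix $r\in(0,1)$ with

$$\lambda_1(-\Delta+P_0)<e_0.\tag{5.1}$$

Let $u\in H^1$ be orthogonal to $\xi_z=1_{D(z,r)}/\omega$. Poincaré's inequality for $u/\omega$ and the ground state representation give

$$\gamma r^{-2}\int_{D(z,r)}|u|^2\le\frac12\int\omega^2|\nabla(u/\omega)|^2=\frac12(J-e_0)[u].$$

Consequently, for $u\perp\xi_z$,

$$(J+P_z-e_0)[u]\ \ge\ \tfrac12(J-e_0)[u]\ \ge\ \tfrac12(\lambda_2(J)-e_0)\frac{\langle\xi_z,\omega\rangle^2}{\|\xi_z\|^2}\,\|u\|^2.\tag{5.2}$$

The last coefficient is positive and continuous in $z$.

**Step 3: one well with its channel.** Let $F=P_0+1_{\{x<1\}}A$. After the translation $y\mapsto y+t$, the dislocation operator of the pair $(G,F)$ becomes

$$J_t=-\Delta+G+1_{\{x<\min(0,1-t)\}}A+1_{\{x<0\}}P_{z(t)},\qquad z(t)=(-t,t).$$

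We have $\lambda_1(J_t)\le e_0$ for all $t$. Indeed, $J_t\le J$ for $t\le1$. For $t\ge1$ we have $J_t\le-\Delta+P_{z(t)}$, and (5.1) applies.

Next, $\lambda_2(J_t)-e_0$ has a positive lower bound independent of $t$. There are three ranges.

- For $t\le-1$, we have $J_t=J$.
- For $-1\le t\le2$, use $J_t\ge J+P_{z(t)}$, (5.2) and compactness.
- For $t\ge2$, we have $J_t\ge J+P_{z(t)}+\varepsilon1_S$, where $S=\{-1<x<0,\ |x+y|<1\}$. By (5.2), $J_t-e_0\ge\frac12(J-e_0)+\varepsilon1_S$ on $\xi_{z(t)}^\perp$. The operator on the right is nonnegative and independent of $t$. It has trivial kernel, and $0$ is not in its essential spectrum. So it has a positive lower bound.

Hence there is $c>0$ with $E:=e_0+c<\mu$ and

$$\operatorname{dist}(E,\sigma(J_t))\ge c\qquad(t\in\mathbb R).\tag{5.3}$$

**Step 4: superposition.** For $L\ge8$ and arbitrary real numbers $x_j$, $j\in\mathbb Z$, put

$$z_j=(x_j,\,jL-x_j),\qquad V^{(1)}=G,\qquad V^{(2)}=\sum_jF(\cdot-z_j).$$

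The $j$-th term is supported in $\{|x+y-jL|<2\}$. So $V^{(2)}$ is bounded independently of $L$ and the $x_j$.

Choose a real $\chi\in C_c^\infty(-\frac34,\frac34)$ with $\sum_j\chi(\cdot-j)^2=1$, and put $\chi_j=\chi((x+t+y)/L-j)$. On the support of $\chi_j$, the operator $H_t$ agrees with a $y$-translate of $J_{t-x_j}$. By (5.3), for $u\in H^2$,

$$c\|\chi_ju\|\le\|\chi_j(H_t-E)u\|+\|[\Delta,\chi_j]u\|.$$

Taking $\ell^2$ norms in $j$ gives

$$c\|u\|\le\|(H_t-E)u\|+CL^{-1}\|u\|_{H^1}.$$

Also $\|u\|_{H^1}\le C(\|(H_t-E)u\|+\|u\|)$. So for large $L$, whatever the $x_j$,

$$\|(H_t-E)u\|\ge\tfrac c2\|u\|\qquad\text{for all }t.$$

Apply this to $u(x+t,y)$ with $u\in C_c^\infty$ and $t$ large. It gives the same bound for $H^{(2)}$. Finally, $H^{(1)}\ge\mu>E$. This proves the assertion about the spectra.

**Step 5: placing the wells.** By (5.1), there is a compactly supported function whose Rayleigh quotient for $-\Delta+P_0$ is below $e_0$. Enlarge $L$ so that its support lies in $D(0,L/4)$. Its translates by the $z_j$ have disjoint supports. Since $V^{(2)}\le P_{z_j}$, their Rayleigh quotients for $H^{(2)}$ are below $e_0$.

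For odd $j$, choose $x_j=jL$. This puts wells along the axis $y=0$ with spacing $2L$. It gives (1.2), and also $N(E,(s,s+3L)\times\Lambda)\ge1$ for any window $\Lambda\supset(-L/4,L/4)$.

For $j=2^ij'$ with $j'$ odd and $i\ge1$, choose $x_j=iL$, and put $x_0=0$. Each line $x=iL$ with $i\ge1$ then carries a periodic column of wells. Hence $\rho_E(s,s+3L)>0$ for every $s\ge0$. ∎
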